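\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Con}[Theo]{Conjecture}
\newtheorem{Lem}[Theo]{Lemma}

\begin{document}
\title{On triangular billiards and odd characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, computer-free proof of Puchta's theorem, the arithmetic
statement which completes the classification of acute rational triangles
with the lattice property.
\end{abstract}

\maketitle

R. Kenyon and J. Smillie \cite{KS} determined the acute lattice triangles
whose angles have a small denominator:

\begin{Theo}
Among the acute scalene triangles whose angles are multiples of $\pi/q$ for
some $q\leq 10000$, exactly three have the lattice property. Their angles are
in the ratios $3:4:5$, $3:5:7$ and $2:3:4$.
\end{Theo}

They reduced the case of arbitrary $q$ to a conjecture on residues, which we
state as follows.

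\begin{Con}
Let $1\leq s,t<n$ and $(s,n)=1$, and suppose that every $p$ coprime to $n$
satisfies
\begin{equation}\label{hyp}
\frac n2<(ps\bmod n)+(pt\bmod n)<\frac{3n}2.
\end{equation}
Then $n\leq 78$, or $n$ divides one of $s+t$, $s+2t$, $2s+t$, or one of $t$,
$|t-s|$ equals $n/2$.
\end{Con}

The wording in \cite{Pu} has equality with $n$ in place of divisibility by
$n$, and omits $t=n/2$. Both corrections are necessary, as the pairs
$(s,t)=(n-1,2)$ and $(1,n/2)$ show. The two versions agree whenever
$s+t\leq n$ and $t\neq n/2$. Our aim is a new proof of the main result of
Puchta \cite{Pu}:

\begin{Theo}
Conjecture 2 holds for every $n$.
\end{Theo}

The proof in \cite{Pu} uses Diophantine approximation, several bounds for the
Jacobsthal function, and two computer searches, one of which is the
verification for $n\leq 10000$ in \cite{KS}. We need none of these. The only
non-elementary fact used below is Dirichlet's $L(1,\chi)\neq0$, and the
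argument works directly for all $n>78$.

The idea is that the inequality (\ref{hyp}) is equivalent to a linear
identity, (\ref{id}) below. Such identities describe the Hodge classes on
Fermat surfaces, and were classified in work of Meyer and Neutsch \cite{MN},
Shioda \cite{Sh} and Aoki \cite{Ao}. We do not use that much longer
classification, but we borrow from Koblitz and Rohrlich \cite{KR} and from
Aoki the method of testing the identity against odd characters and studying the
resulting relation at one prime power.

Put $B(x)=\{x\}-\frac12$, where $\{x\}$ is the fractional part. A
\emph{component} of $m$ is a prime power $Q=q^e$ which divides $m$ exactly. A
Dirichlet character modulo $m$ factors as $\chi=\prod\chi_Q$, and is primitive
if and only if no $\chi_Q$ is defined modulo $Q/q$. As usual, $\chi(r)=0$ if
$(r,m)>1$. The following Lemma contains what we need about characters.

\begin{Lem}
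Let $m\not\equiv2\pmod 4$ and $m\nmid 60$, and let $X$ be the set of odd
primitive characters modulo $m$.
\begin{enumerate}
\item For each $\chi\in X$ there is some $\beta\neq0$ such that
$\sum_{p\bmod m}\bar\chi(p)B(pr/m)=\beta\chi(r)$ for all integers $r$.
\item $X$ is not empty. If $a,b$ are coprime to $m$ and $\chi(a)/\chi(b)$ is
constant on $X$, then $6a\equiv\pm6b\pmod m$.
\item Suppose that $R(\chi)=\sum_j\pm\chi(r_j)$ vanishes on $X$, where the
signs are fixed and $(r_j,m)=1$. Let $Q=q^e$ be an odd component of $m$. For
$u$ coprime to $q$, let $R_u(\chi)$ be the sum of those terms for which
$r_j\equiv\pm u\pmod Q$. Then, for each $\chi\in X$, the number $|R_u(\chi)|$
depends only on $u$ modulo $Q/q$. It is zero if $Q=q$ and $\chi_q$ is odd.
\end{enumerate}
\end{Lem}

{\em Proof:} For $r=1$ the sum in the first statement is the Bernoulli number
$\beta=B_{1,\bar\chi}$. It is a nonzero multiple of $L(1,\chi)$, hence nonzero
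\cite[Chapter 4]{Wa}. The case $(r,m)=1$ follows by substitution. If
$(r,m)=g>1$, primitivity gives a unit $v\equiv1\pmod{m/g}$ with
$\chi(v)\neq1$, and replacing $p$ by $vp$ shows that the sum vanishes.

For the second statement let $\eta$ be an even character modulo $m/(m,6)$,
viewed modulo $m$. For each component choose $\chi_Q$ so that both $\chi_Q$
and $\chi_Q\eta_Q$ are primitive. If $q\leq3$, any primitive $\chi_Q$ will do,
since $\eta_Q$ is defined modulo $Q/q$. If $q\geq5$, at most $2\varphi(Q/q)$
characters are forbidden, while there are $\varphi(Q)/2$ of each parity. Thus a
choice always exists, and for $Q\geq7$ it exists with either parity. As
$m\nmid60$, some component is at least $7$, so we can arrange that
$\chi,\chi\eta\in X$. This gives $\eta(a)=\eta(b)$ for all such $\eta$, that
is, $a\equiv\pm b$ modulo $m/(m,6)$.

For the third statement we use orthogonality in the form
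\[
R_u(\chi)=\frac2{\varphi(Q)}\sum_\eta\bar\eta(u)R(\chi\eta),
\]
where $\eta$ runs over the even characters modulo $Q$. Here $R(\chi\eta)=0$
unless $\chi_Q\eta$ is defined modulo $Q/q$. Hence $\bar\chi_Q(u)R_u(\chi)$
is a function of $u$ modulo $Q/q$. If $Q=q$ and $\chi_q$ is odd, no $\eta$
contributes. \qed

\medskip

We begin the proof of Theorem 3 by turning (\ref{hyp}) into an identity. Let
$n>78$, let $N$ be the least common multiple of $2$ and $n$, and put $a=sN/n$,
$b=tN/n$, $c=N/2-a-b$. If $(p,N)=1$, then $\frac32-\{pa/N\}-\{pb/N\}$ lies in
$(0,1)$ by (\ref{hyp}), and it is congruent to $pc/N$ modulo $1$ because $p$ is
odd. Therefore
\begin{equation}\label{id}
B(pa/N)+B(pb/N)+B(pc/N)=0\qquad\mbox{for all $p$ coprime to $N$.}
\end{equation}
In this notation the conclusion of the Theorem reads
\begin{equation}\label{goal}
\mbox{one of $a$, $b$, $c$, $a-b$, $b-c$, $c-a$ is congruent to $N/2$ modulo
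$N$.}
\end{equation}
We are free to permute $a,b,c$, to reduce them modulo $N$, and to multiply
them by a common unit modulo $N$, for this preserves (\ref{id}), (\ref{goal})
and the congruence $a+b+c\equiv N/2\pmod N$. After any such change, (\ref{id})
still implies
\begin{equation}\label{low}
\{pa/N\}+\{pb/N\}>1/2.
\end{equation}

It is convenient to dispose of $N=90$ at once. Here we may take $a=1$ and
$0\leq b\leq c<90$. Then (\ref{id}) gives $b+c=134$, so $45\leq b\leq67$. For
$b=45,46$ we have (\ref{goal}), and the other values violate (\ref{low}):
\[
\begin{array}{c|c|c|c|c|c|c|c}
b&47&48&49,57,63,64&50,51,58\mbox{--}60&52\mbox{--}56,65\mbox{--}67&61&62\\
\hline
p&23&17&13&11&7&31&19
\end{array}
\]

From now on let $N\neq90$. Put $m=N$ if $4\mid N$, and $m=N/2$ otherwise. Then
$m>39$ and $m\neq45,60$, so Lemma 4 applies. Moreover, at least one of $a,b,c$
is coprime to $m$. Multiply (\ref{id}) by $\bar\chi(p)$, where $\chi\in X$, and
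sum over the units modulo $N$, which correspond bijectively to those modulo
$m$. By the first statement of the Lemma we obtain
\begin{equation}\label{rel}
f(a)+f(b)+f(c)=0,\qquad
f(r)=\begin{cases}\chi(2r)-\chi(r)&\mbox{if $m$ and $r$ are odd,}\\
\chi(r)&\mbox{otherwise.}\end{cases}
\end{equation}
For $m=N$ this is immediate. For $N=2m$ the contribution of $r$ is
$\beta\bar\chi(2)f(r)$: if $r$ is even, write $r/N=(r/2)/m$; if $r$ is odd, the
formula $B(x)=B(2x)-B(x+\frac12)$ gives $B(pr/N)=B(pr/m)-B(pr'/m)$ with
$r'=(r+m)/2$.

The main step is to deduce from (\ref{rel}) that, after a permutation,
\begin{equation}\label{pair}
\mbox{$a$ and $b$ are coprime to $m$, and $\chi(a)/\chi(b)$ is constant on
$X$.}
\end{equation}
If $m$ is even, so is $a+b+c$, and we may assume that $c$ is even. Then
(\ref{rel}) becomes $\chi(a)+\chi(b)=0$, which gives (\ref{pair}). So let $m$
be odd. Then $m\mid a+b+c$, and either one or all three of $a,b,c$ are odd. If
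only $c$ is odd and $(c,m)>1$, we again have $\chi(a)+\chi(b)=0$. Hence we may
assume that $c$ is odd and coprime to $m$.

Let $Q=q^e$ be the largest component of $m$ other than $9$. Since $m\nmid45$,
we have $Q\geq7$. Deleting the zero terms from (\ref{rel}) leaves a relation
$R(\chi)=0$ as in the third statement of the Lemma. We refer to its terms
$\pm\chi(r)$ by their arguments $r$. Either there are at most four terms,
including $c$ and $2c$, or there are the six terms $a,b,c,2a,2b,2c$. A
\emph{class} modulo $d$ will mean a pair $\pm u$ of reduced residues, and a
term is \emph{isolated} modulo $d$ if its class contains no other term.

We shall use the following remark twice. \emph{If there are six terms, and two
of $a,b,c$ lie in the same class modulo a divisor $d\geq7$ of $m$, then some
term is isolated modulo $d$.} Indeed, $a\equiv-b$ would give $d\mid c$, while
for $a\equiv b$ the terms are $a,a,-2a,2a,2a,-4a$, and the last is isolated.

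We claim that all $R_u$ vanish on $X$, except possibly when $Q=7$ and there are
six terms, two in each class. Suppose that $R_u(\chi)\neq0$ for some $u$ and
some $\chi\in X$.

If $Q=q$, the Lemma shows that each of the $(q-1)/2$ classes contains a term.
So $q\leq13$ and $m/q>3$. Every odd modulus greater than $3$ has an even
primitive character, hence some member of $X$ has an odd factor modulo $q$. At
this character all $R_v$ vanish, so each class contains at least two terms.
There are at most six terms, so we are in the exceptional case.

If $Q\neq q$, put $d=Q/q\geq5$. By the Lemma, $R_v(\chi)\neq0$ implies that the
class of $v$ modulo $d$ contains at least $q$ terms. In particular, no term is
isolated modulo $d$. Since $2\not\equiv\pm1\pmod d$, each of $a,b,c$ supplies
at most one term to the class of $u$ modulo $d$. So each supplies exactly one,
$q=3$, and $d\geq9$. If there are four terms, the remaining one is isolated. If
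there are six, the class of $u$ contains two of $a,b,c$ or two of $2a,2b,2c$,
and the remark yields an isolated term. This contradiction proves the claim.

It follows that no term is isolated modulo $Q$. Suppose that there are at most
four terms. As $c$ and $2c$ lie in different classes modulo $Q$, each shares
its class with exactly one other term. The partner of $c$ is not $2a$, for then
the partner of $2c$ would be $a$, whence $4\equiv\pm1\pmod Q$. Likewise it is
not $2b$. So it is $a$ or $b$, and $R_c=0$ gives (\ref{pair}).

Suppose that there are six terms. By the remark, $a,b,c$ lie in three different
classes modulo $Q$. As no term is isolated, doubling permutes these classes,
and it fixes none of them. So we may assume that $b\equiv\pm2a$,
$c\equiv\pm2b$, $a\equiv\pm2c\pmod Q$. Then $8\equiv\pm1\pmod Q$, hence $Q=7$,
and $m$ is $63$, $105$ or $315$. For every $\chi\in X$ with $\chi_7$ odd, the
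Lemma gives
\[
\chi(b)=\chi(2a),\qquad\chi(c)=\chi(2b),\qquad\chi(a)=\chi(2c),
\]
and thus $\chi(8)=1$. If $5\mid m$, take all three factors of $\chi$ odd. Then
$\chi_5(8)=\pm i$, while the other factors take sixth roots of unity as values,
a contradiction. If $m=63$, normalize $a=1$ and take $\chi_7$ quadratic and
$\chi_9$ cubic. From $\chi(b)=\chi(2)$ we get $b\equiv\pm2\pmod9$, so
$b\equiv-2\pmod9$ because $3\nmid c$. Also $b\equiv2\pmod7$, because
$c\not\equiv a\pmod7$. As $b$ is odd, $b\equiv79\pmod{126}$, and $p=5$ violates
(\ref{low}). So six terms cannot occur, and (\ref{pair}) is proved.

It remains to derive (\ref{goal}) from (\ref{pair}), for $m$ of either parity.
Each of $x=a/N$ and $y=b/N$ has reduced denominator $m$ or $N$. We may assume
that the larger denominator $D$ belongs to $x$, and that $x=1/D$. Note that
$D>39$, that $D=N$ if $D$ is even, and that (\ref{low}) holds for all $p$
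coprime to $D$. The second statement of the Lemma gives $6a\equiv\pm6b$ modulo
$m$, hence modulo $N$. Thus
\[
y\equiv\varepsilon x+\theta\pmod1,\qquad\varepsilon=\pm1,\qquad
\theta\in\{0,\pm\tfrac16,\pm\tfrac13,\tfrac12\},
\]
and $D\theta$ is an integer. If $(\varepsilon,\theta)$ is $(-1,0)$ or
$(1,\frac12)$, we have (\ref{goal}). In all other cases with $\theta\geq0$ we
get $\{x\}+\{y\}=\theta+(1+\varepsilon)/D\leq\frac12$, contrary to (\ref{low}).

Finally let $\theta<0$, so that $3\mid D$. If $p\equiv2\pmod3$ is coprime to
$D$ and $0<p<D/6$, then $p\theta\equiv|\theta|\pmod1$ and
\[
\{px\}+\{py\}=|\theta|+(1+\varepsilon)p/D.
\]
This contradicts (\ref{low}) as soon as $p\leq D/12$. If $330\mid D$, let $k$
be the largest divisor of $D$ coprime to $30$. One of $k+6$, $k+10$, $k+12$ is
congruent to $2$ modulo $3$ and not divisible by $5$. This number is coprime to
$D$ and at most $D/30+12\leq D/12$. If $330\nmid D$, take for $p$ the first of
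$2,5,11$ which does not divide $D$. Since $N>78$ and $N\neq90$, we have
$p\leq D/12$ unless $D=120$. For $D=120$ the value $p=11$ still contradicts
(\ref{low}), except when $(\varepsilon,\theta)=(1,-\frac13)$. But then
$b\equiv-39\pmod{120}$ is not coprime to $m$. This completes the proof of
Theorem 3.

The bound $78$ cannot be lowered, as $(n,s,t)=(78,1,55)$ shows. Up to sign and
order, the multiples of $(a,b,c)$ by units modulo $78$ are $(1,55,61)$,
$(5,41,71)$, $(11,59,47)$ and $(25,49,43)$, and each of these has sum
$117=\frac32\cdot78$.

\end{document}
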